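\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\fdmod}{mod}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\rr}{\mathfrak{r}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Lotimes}{\otimes^{\mathrm{L}}}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}

\title[Cartan determinants and Leavitt path algebras]{Cartan determinants and Morita equivalences of Leavitt path algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
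\subjclass[2020]{16S88, 16E10 (Primary), 16D90, 16E40, 37B10 (Secondary)}

\begin{document}

\begin{abstract}
We reduce the algebraic Kirchberg--Phillips question to the Cartan determinant conjecture. Given a Morita equivalence between the purely infinite simple Leavitt path algebras of two finite graphs $E$ and $F$, over any field, we construct a finite dimensional algebra $\Lambda$ of finite global dimension with $\det(1-A_E)=\det C_\Lambda\cdot\det(1-A_F)$. In particular, an isomorphism between the Leavitt algebra $L_2$ and its Cuntz splice would produce an algebra of finite global dimension with Cartan determinant $-1$. No compatibility with involutions, diagonals or gradings is assumed. As a first step we show that, if every vertex emits at least two edges, every Morita equivalence of Leavitt path algebras comes from a Morita context between the path algebras which is finite on both sides.
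\end{abstract}

\maketitle
\begingroup
\small
\tableofcontents
\endgroup

\section{Introduction}

The classification of purely infinite simple Leavitt path algebras of finite graphs has long been complete up to one sign. Let $E$ be a finite graph with adjacency matrix $A_E$, and set
\[
d(E)=\det(1-A_E).
\]
Building on Franks' classification of irreducible shifts of finite type up to flow equivalence \cite{Fra}, Abrams, Louly, Pardo and Smith proved that the group $K_0(L_k(E))$ and the integer $d(E)$ determine such an algebra up to Morita equivalence \cite{ALPS}. The group determines $d(E)$ up to sign. The \emph{algebraic Kirchberg--Phillips question} asks whether the sign can be dropped; see \cite{AALP} and \cite[\S 7.3]{AAS}. The basic test case is given by the graphs $E_2$ and $E_{2-}$ with adjacency matrices
\[
(2)\qquad\text{and}\qquad\begin{pmatrix}2&1&0\\1&1&1\\0&1&1\end{pmatrix}.
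\]
Their Leavitt path algebras $L_2$ and $L_{2-}$ have trivial $K_0$, while $d(E_2)=-1$ and $d(E_{2-})=1$.

The available evidence points in both directions. The corresponding $C^*$-algebras are isomorphic \cite{Ror}, and the sign disappears in the classification up to polynomial homotopy \cite{CM}. On the other hand, there is no isomorphism preserving the diagonal subalgebras \cite{MM,Ste}, and there is no $*$-isomorphism over $\mathbb Z$ \cite{JS}. These negative results rely on additional structure which an arbitrary isomorphism over a field need not respect.

A second, older problem about a sign concerns finite dimensional algebras. If $\Lambda$ has finite global dimension, then its Cartan matrix $C_\Lambda$ has determinant $\pm1$ \cite{Eil}. The \emph{Cartan determinant conjecture} predicts that the value is always $1$. It is known in global dimension two \cite{Zac}, for positively graded algebras \cite{Wil}, for algebras with radical cube zero \cite{FZ} and for representation-finite algebras \cite{Eno,CG}. See \cite{LSZ} for a recent discussion.

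In this paper we show that the second sign controls the first. Our main result (Theorem \ref{main}) attaches to any Morita equivalence between purely infinite simple algebras $L_k(E)$ and $L_k(F)$ a split finite dimensional $k$-algebra $\Lambda$ of finite global dimension such that
\begin{equation}\label{formula}
d(E)=\det C_\Lambda\cdot d(F).
\end{equation}
Thus, over every field, \emph{either the algebraic Kirchberg--Phillips question has a negative answer or the Cartan determinant conjecture is false}. If the conjecture holds, the sufficient conditions of \cite{ALPS} are also necessary and the classification is complete (Corollary \ref{classification}).

Formula \eqref{formula} is unconditional, but it falls short of answering the Kirchberg--Phillips question outright, since we do not prove that $\det C_\Lambda=1$. What it provides is a constraint on the sign which applies to every Morita equivalence, in every characteristic.

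In the first part of the paper, we show that a Morita equivalence of Leavitt path algebras is governed by finite data over the path algebras $\Omega=kE$ and $\Omega'=kF$. After a harmless modification of the graphs, the invertible bimodules contain sub-bimodules $N$ and $N'$ which are finitely generated projective on \emph{both} sides, and for which
\[
N\otimes_{\Omega'}N'\subseteq\Omega\qquad\text{and}\qquad N'\otimes_\Omega N\subseteq\Omega'
\]
are ideals containing powers of the arrow ideals (Theorem \ref{contextthm}). The difficulty is to bound, uniformly in a path of $F$, the lengths of the ghost paths of $E$ needed to express its action. We obtain the bound by transporting a generic representation of $E$, with coefficients in a division ring, across the equivalence.

In the second part we compare Euler forms. The ring of this Morita context is in general singular. In \S\ref{resolving} we resolve it by gluing $\Omega$ to an algebra of finite global dimension constructed by Auslander \cite{Aus}, in the spirit of the categorical resolutions of Kuznetsov and Lunts \cite{KL}. The result is an algebra $\Gamma$ having both $\Omega$ and $\Omega'$ as corners. Its derived quotient by the first corner is Auslander's algebra. Its derived quotient by the second is a two-term dg algebra, which is described by a class in $\HH^3$. In \S\ref{twoterm} we trade this class for one extra vertex and arrive at an ordinary algebra. Computing the determinant of the Euler form of $\Gamma$ from each corner gives \eqref{formula} (\S\ref{proofof}).

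\section{Preliminaries}

\subsection{Conventions}
We fix a field $k$. Algebras are unital $k$-algebras, bimodules are $k$-central, and Morita equivalences are $k$-linear (see however Remark \ref{linear}). Modules are right modules unless stated otherwise. Graphs are finite. We use cohomological grading, and $D(-)$ is the unbounded derived category.

A finite dimensional algebra $\Lambda$ is \emph{split} if all its simple modules have endomorphism ring $k$. We write $\fdmod\Lambda$ for its category of finite dimensional modules.

\subsection{Path algebras and Leavitt path algebras}\label{leavitt}
Let $E=(E^0,E^1,s,r)$ be a graph and $\Omega=kE$ its path algebra, with paths composed from left to right. Let $\m$ be the ideal generated by the edges. A \emph{nilpotent} module is a finite dimensional module killed by a power of $\m$.

The algebra $\Omega$ is left and right hereditary, hence coherent. So kernels of maps between finitely presented modules are finitely presented, and finitely presented modules are perfect. Finite dimensional modules are finitely presented. In particular, an ideal containing a power of $\m$ is finitely generated on each side.

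Suppose that $E$ has no sinks. The Leavitt path algebra $L=L_k(E)$ is generated by $\Omega$ and elements $x^*=r(x)x^*s(x)$, for $x\in E^1$, subject to
\[
x^*y=\delta_{x,y}\,r(x),\qquad \sum_{s(x)=v}xx^*=v .
\]
It contains $\Omega$ and is spanned by the elements $pq^*$ with $p,q$ paths \cite{AAS}. It is therefore the increasing union of the $\Omega$-bimodules
\[
L^{(n)}=\{a\in L\mid a\,\m^n\subseteq\Omega\}.
\]
Since $\sum_{|q|=n}qq^*=1$, the map $a\mapsto(aq)_q$ is an isomorphism of left modules
\[
L^{(n)}\cong\bigoplus_{|q|=n}\Omega\,r(q).
\]
We will use the following immediate consequences.
\begin{itemize}
\item Each $L^{(n)}$ is a finitely generated projective left $\Omega$-module, and $L$ is a flat left $\Omega$-module.
\item For an $\Omega$-module $U$, the kernel of $U\to U\otimes_\Omega L$ consists of the elements killed by a power of $\m$.
\item For an $L$-module $W$, the multiplication $W\otimes_\Omega L\to W$ is bijective.
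\end{itemize}

\begin{Def}
A graph is \emph{branching} if every vertex emits at least two edges.
\end{Def}

\begin{Lem}\label{collapse}
If $L_k(E)$ is purely infinite simple, then it is Morita equivalent to $L_k(E')$ for a branching graph $E'$ with $d(E')=d(E)$.
\end{Lem}

\begin{proof}
The graph $E$ has no sinks and every cycle in it has an exit \cite{AAS}. Suppose that $v$ emits only one edge $x$. Then $u=r(x)$ is different from $v$. Form $E'$ by deleting $v$ and $x$ and redirecting to $u$ all edges with range $v$.

Sending a redirected edge $y$ to $yx$, and fixing the other edges and vertices, defines a homomorphism
\[
L_k(E')\to(1-v)L_k(E)(1-v).
\]
It is surjective because $v=xx^*$. It is graded if on the right we give $x$ degree $0$ and the other edges degree $1$, so it is injective by the graded uniqueness theorem \cite{AAS}. The corner is full, since $v=xux^*$.

Adding column $v$ of $1-A_E$ to column $u$ and expanding along row $v$ gives $d(E)=d(E')$. The algebra $L_k(E')$ is again purely infinite simple, and we conclude by induction on the number of vertices.
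\end{proof}

\subsection{Euler forms}
If $U$ is perfect and $U'$ is finite dimensional over some (dg) algebra, we put
\[
\chi(U,U')=\sum_i(-1)^i\dim_k\Hom(U,U'[i]),
\]
with morphisms taken in the derived category. Recall that the determinant of a bilinear form on a free abelian group of finite rank does not depend on the basis.

The simple nilpotent $kE$-modules $S_v$ have resolutions
\[
0\to\bigoplus_{s(x)=v}r(x)\,kE\to v\,kE\to S_v\to0 .
\]
So the Euler form on the Grothendieck group of nilpotent modules has determinant $d(E)$. This holds for any graph, with or without sinks.

Let $Q$ be a dg algebra in non-positive degrees with finite dimensional cohomology. We view $H^0Q$-modules as $Q$-modules. We call $Q$ \emph{regular} if all finite dimensional $H^0Q$-modules are perfect over $Q$. In that case $d(Q)$ denotes the determinant of the Euler form of $D(Q)$ on $K_0(\fdmod H^0Q)$.

A finite dimensional algebra $\Lambda$ is regular exactly when it has finite global dimension. If it is also split, the indecomposable projectives and the simples are dual bases for $\chi$, and hence
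\begin{equation}\label{cartan}
d(\Lambda)=(\det C_\Lambda)^{-1}=\det C_\Lambda=\pm1 .
\end{equation}

\subsection{Derived quotients}
We need a special case of the derived quotient by an idempotent; compare \cite{Dri}.

\begin{Def}\label{admissible}
An idempotent $\eps$ of an algebra $\Gamma$, together with an identification $\eps\Gamma\eps=kE$ for some graph $E$, is \emph{admissible} if:
\begin{enumerate}
\item $\eps\Gamma$ is a finitely generated projective left $kE$-module;
\item $\Gamma\eps$ is a finitely presented right $kE$-module;
\item the multiplication $\delta\colon\Gamma\eps\otimes_{kE}\eps\Gamma\to\Gamma$ has finite dimensional kernel and cokernel.
\end{enumerate}
\end{Def}

We have $\delta(a)b=a\delta(b)$, so the complex
\[
Q_\eps=\bigl(\Gamma\eps\otimes_{kE}\eps\Gamma\xrightarrow{\ \delta\ }\Gamma\bigr)
\]
in degrees $-1$ and $0$ is a dg algebra, with $H^0Q_\eps=\Gamma/\Gamma\eps\Gamma$. Let $\N_\eps$ be the abelian category of finite dimensional $\Gamma$-modules $U$ such that $U\eps$ is nilpotent.

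\begin{Prop}\label{product}
Let $\eps$ be admissible. Then $Q_\eps$ is regular if and only if all objects of $\N_\eps$ are perfect over $\Gamma$. In this case $K_0(\N_\eps)$ is free of finite rank, and its Euler form has determinant $d(E)\,d(Q_\eps)$.
\end{Prop}

\begin{proof}
Write $Q=Q_\eps$ and $C=H^0Q$. Since $\eps\Gamma$ is flat over $kE$, every $U\in D(\Gamma)$ lies in a triangle
\[
U\eps\otimes_{kE}\eps\Gamma\to U\to U\Lotimes_\Gamma Q\to (U\eps\otimes_{kE}\eps\Gamma)[1].
\]
The element $\eps$ is a boundary in $Q$, so $U\eps$ is acyclic whenever $U$ comes from $D(Q)$. The triangle then shows that the restriction $D(Q)\to D(\Gamma)$ is fully faithful. It also shows that a $Q$-module which is perfect over $\Gamma$ is perfect over $Q$. The converse holds because $Q$ is perfect over $\Gamma$, by condition (2).

The functor $T\mapsto T\otimes_{kE}\eps\Gamma$ is exact. It sends nilpotent modules to perfect modules lying in $\N_\eps$, and it is a section of the exact functor $U\mapsto U\eps$. For $U\in\N_\eps$, the kernel and cokernel of $U\eps\otimes_{kE}\eps\Gamma\to U$ lie in $\fdmod C$. This proves the first assertion. It also gives a decomposition
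\[
K_0(\N_\eps)=\bigoplus_{v\in E^0}\mathbb Z\,[S_v\otimes_{kE}\eps\Gamma]\ \oplus\ K_0(\fdmod C).
\]
By adjunction, $\chi(S_v\otimes_{kE}\eps\Gamma,U)=\chi(S_v,U\eps)$. So the Euler form is block triangular, with diagonal blocks of determinants $d(E)$ and $d(Q)$.
\end{proof}

\section{Cofinite contexts}\label{contexts}

In this section $E$ and $F$ are branching graphs. We write $\Omega,\m,L$ for the objects attached to $E$ in \S\ref{leavitt}, and $\Omega',\m',L'$ for those attached to $F$.

\subsection{Definition and statement}

\begin{Def}\label{contextdef}
A \emph{cofinite context} between $\Omega$ and $\Omega'$ is a Morita context, with bimodules ${}_\Omega N_{\Omega'}$ and ${}_{\Omega'}N'_\Omega$, such that:
\begin{enumerate}
\item $N$ and $N'$ are finitely generated projective on both sides;
\item the pairings $N\otimes_{\Omega'}N'\to\Omega$ and $N'\otimes_\Omega N\to\Omega'$ are injective;
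\item their images $I$ and $I'$ satisfy $\m^n\subseteq I\subseteq\m$ and $\m'^{\,n}\subseteq I'\subseteq\m'$ for some $n$.
\end{enumerate}
\end{Def}

\begin{Thm}\label{contextthm}
The algebras $L$ and $L'$ are Morita equivalent if and only if there is a cofinite context between $\Omega$ and $\Omega'$.
\end{Thm}

The proof is completed in \S\ref{contextproof}.

\subsection{A generic representation}\label{generic}
Let $\mathbb D$ be a division $k$-algebra containing the group algebra of the free group on $E^1$. One exists by the Malcev--Neumann theorem \cite{Neu}. Let
\[
M=\bigoplus_{v\in E^0}\mathbb D\,v
\]
be the $\mathbb D$-$\Omega$-bimodule on which vertices act as the projections and edges act by
\[
(c\,v)\cdot x=\delta_{v,s(x)}\,(cx)\,r(x).
\]
Put $m_0=\sum_v v$. For $a\in\Omega v$ we have $m_0a=\bar a\,v$, where $\bar a\in\mathbb D$ is obtained by reading each path as a positive word in the free group. For each $v$, the map $a\mapsto\bar a$ is injective on $\Omega v$.

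No nonzero element of $M$ is killed by $\m$, so $M$ embeds in $M\otimes_\Omega L$. Let $M^{(n)}$ be the image of $M\otimes_\Omega L^{(n)}$ in $M\otimes_\Omega L$. These are $\Omega$-stable subspaces of finite dimension over $\mathbb D$, and their union is $M\otimes_\Omega L$.

\begin{Lem}\label{detect}
An element $a\in L$ lies in $L^{(n)}$ if and only if $m_0\otimes a\in M^{(n)}$.
\end{Lem}

\begin{proof}
Only the ``if'' part needs proof. Multiplying by the paths of length $n$, we reduce to $n=0$. So suppose that $m_0\otimes a=\sum_vc_vv\in M$ and that $a\in L^{(j)}$. We show by induction on $j$ that $a\in\Omega$, the case $j=0$ being trivial.

By induction, $ax\in\Omega$ for every edge $x$, and then $\overline{ax}=c_{s(x)}\,x$. If $x\ne y$ are edges with source $v$, this gives
\[
c_v=\overline{ax}\,x^{-1}=\overline{ay}\,y^{-1}
\]
in the group algebra. A reduced word occurring in $\overline{ax}\,x^{-1}$ is either positive (possibly empty) or ends in $x^{-1}$, and similarly for $y$. So only positive words occur in $c_v$. Here we used that $E$ is branching.

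It follows that for every edge $x$ with source $v$, each path occurring in $ax$ ends in $x$. That is, $ax=a_xx$ with $a_x\in\Omega v$ and $\overline{a_x}=c_v$. Thus $a_x$ is an element $a_v$ depending only on $v$, and
\[
av=\sum_{s(x)=v}axx^*=a_v\in\Omega.\qedhere
\]
\end{proof}

\subsection{Local finiteness}
Call a $\mathbb D$-$L$-bimodule $Z$ \emph{locally finite} if $\mathbb Dz\Omega$ has finite dimension over $\mathbb D$ for all $z\in Z$. This refers to the subalgebra $\Omega$, but for finitely presented modules it is a categorical property. The argument is the Schreier technique of Lewin \cite{Lew}; over a field, the underlying description of finitely presented modules is due to Ara and Brustenga \cite{AB}.

We put $\Omega_{\mathbb D}=\mathbb D^{\mathrm{op}}\otimes_k\Omega$ and $L_{\mathbb D}=\mathbb D^{\mathrm{op}}\otimes_kL$. The next lemma holds for any division algebra $\mathbb D$ and any graph without sinks, so it also applies to $F$.

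\begin{Lem}\label{locfin}
A finitely presented $L_{\mathbb D}$-module $Z$ is locally finite if and only if it has no nonzero projective submodule.
\end{Lem}

\begin{proof}
Let $0\ne a\in L_{\mathbb D}$. Then $aq$ is a nonzero element of $\Omega_{\mathbb D}$ for some path $q$. As there are no sinks, $a\Omega_{\mathbb D}$ has infinite dimension. A nonzero projective module has a nonzero map to $L_{\mathbb D}$, so it cannot be contained in a locally finite module.

Conversely, write $Z=L_{\mathbb D}^t/\sum_j g_jL_{\mathbb D}$ with finitely many $g_j$. Replacing $g_j$ by the elements $g_jq$, where $q$ runs over the paths of a large fixed length, we may assume that $g_j\in\Omega_{\mathbb D}^t\,v_j$ for vertices $v_j$. Then $Z=U\otimes_\Omega L$ with $U=\Omega_{\mathbb D}^t/\sum_jg_j\Omega_{\mathbb D}$. If $U$ has finite dimension over $\mathbb D$, then $Z$ is locally finite, being the union of the images of the $U\otimes_\Omega L^{(n)}$.

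Suppose that $U$ has infinite dimension. The \emph{monomials} $(i,p)$, with $1\le i\le t$ and $p$ a path, form a basis of $\Omega_{\mathbb D}^t$. Order them by length, then by $i$, then lexicographically.

If the leading monomial of one $g_j$ is a prefix of that of another, we can lower the latter by subtraction. After finitely many steps, and after discarding zero generators, this no longer happens. The elements $g_jp$ with $s(p)=v_j$ then have distinct leading monomials. So $U$ has a basis consisting of the monomials which have no leading monomial of a $g_j$ as a prefix.

One of these, say $(i,p)$, is longer than all the leading monomials of the $g_j$. All its prolongations then belong to the basis, so it generates a submodule of $U$ isomorphic to $r(p)\Omega_{\mathbb D}$. By flatness, $Z$ contains $r(p)L_{\mathbb D}$.
\end{proof}

\begin{Prop}\label{bounded}
Let $W$ be an invertible $L$-$L'$-bimodule. Every finite subset of $W$ is contained in an $\Omega$-$\Omega'$-sub-bimodule which is finitely generated as a left $\Omega$-module.
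\end{Prop}

\begin{proof}
The $L_{\mathbb D}$-module $M\otimes_\Omega L$ is finitely presented and locally finite. The functor $-\otimes_LW$ is an equivalence from $L_{\mathbb D}$-modules to $L'_{\mathbb D}$-modules. Applying Lemma \ref{locfin} on both sides, we find that
\[
Z=M\otimes_\Omega W
\]
is locally finite with respect to $\Omega'$.

Choose a split embedding $W\subseteq L^t$ of left $L$-modules. It induces an embedding $Z\subseteq(M\otimes_\Omega L)^t$. Put
\[
W_n=W\cap(L^{(n)})^t,\qquad Z_n=Z\cap(M^{(n)})^t .
\]
The left $\Omega$-module $W_n$ is the kernel of a map $(L^{(n)})^t\to (L^{(m)})^t$ for some $m$, so it is finitely presented. The space $Z_n$ has finite dimension over $\mathbb D$. By Lemma \ref{detect}, we have $w\in W_n$ if and only if $m_0\otimes w\in Z_n$.

Fix $n$. With $p$ ranging over the paths of $F$, define
\begin{align*}
N^j&=\{w\in W_n\mid wp\in W_n\text{ whenever }|p|\le j\},\\
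Z^j&=\{z\in Z_n\mid zp\in Z_n\text{ whenever }|p|\le j\}.
\end{align*}
Each $N^j$ is the kernel of a left $\Omega$-linear map from $W_n$ to a finite sum of copies of some $W_m/W_n$, so it is finitely generated.

The descending chain of $\mathbb D$-subspaces $Z^j$ stabilizes. Since $w\in N^j$ if and only if $m_0\otimes w\in Z^j$, the chain $N^j$ stabilizes too. Hence the sub-bimodule
\[
\bigcap_jN^j=\{w\in W\mid w\Omega'\subseteq W_n\}
\]
is finitely generated on the left. By local finiteness of $Z$, it contains any given finite subset of $W$ once $n$ is large.
\end{proof}

\subsection{Proof of Theorem \ref{contextthm}}\label{contextproof}
Suppose that $L$ and $L'$ are Morita equivalent. Choose a Morita context with bimodules ${}_LW_{L'}$ and ${}_{L'}W'_L$ and bijective pairings, which we write as products.

Call a sub-bimodule ${}_\Omega N_{\Omega'}\subseteq W$ a \emph{lattice} if it is finitely generated on the left and $NL'=W$. Define lattices in $W'$ symmetrically. Lattices exist by Proposition \ref{bounded}. We record three facts about them.
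\begin{enumerate}
\item[(a)] A lattice is projective on the left, since it embeds in some $(L^{(n)})^t$.
\item[(b)] If $N$ is a lattice and $J\subseteq\Omega'$ is an ideal containing a power of $\m'$, then $NJ$ is a lattice. Indeed, $J$ is finitely generated on the left and $JL'=L'$.
\item[(c)] If $N$ and $N'$ are lattices, then $\m^n\subseteq NN'\subseteq L^{(n)}$ for large $n$.
\end{enumerate}
The second inclusion in (c) holds because $NN'$ is finitely generated on the left. For the first, note that $NN'L=WW'=L$. So $1=\sum a_il_i$ with $a_i\in NN'$ and $l_i\in L^{(n)}$, and we multiply on the right by $\m^n$.

By (b) and (c), there are lattices $N_1$ and $N_1'$ with
\[
I_1=N_1N_1'\subseteq\m,\qquad I_1'=N_1'N_1\subseteq\m'.
\]
These ideals contain powers of the arrow ideals, so they are finitely generated on the right. Hence $I_1=TN_1'$ for a finitely generated right $\Omega'$-submodule $T\subseteq N_1$. The lattice
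\[
N_2=N_1I_1'=I_1N_1=TI_1'
\]
is therefore finitely generated on the right as well.

Embed $W$ in $L'^{\,t}$ as a right module. For large $m$, the lattice $N=N_2\m'^{\,m}$ lies in $\Omega'^{\,t}$. So it is finitely generated projective on both sides. Construct $N'$ in the same way. Conditions (1) and (3) of Definition \ref{contextdef} now hold.

By flatness, $N\otimes_{\Omega'}L'\to W\otimes_{\Omega'}L'=W$ is injective, hence bijective. As $N$ is projective on the right, we obtain
\[
N\otimes_{\Omega'}N'\hookrightarrow N\otimes_{\Omega'}W'=W\otimes_{L'}W'=L .
\]
The other pairing is symmetric. This proves condition (2).

For the converse, which we will not need later, recall from \S\ref{leavitt} that $\Omega\to L$ is a flat epimorphism. So the category of $L$-modules is the quotient of the category of $\Omega$-modules by the $\m$-power torsion modules. Given a cofinite context, the functors $-\otimes_\Omega N$ and $-\otimes_{\Omega'}N'$ are exact. They preserve torsion modules, since $NI'^{\,j}=I^jN$ and $N'I^j=I'^{\,j}N'$. The kernel and cokernel of $U\otimes_\Omega I\to U$ are killed by $I$, and likewise for $I'$. So the two functors induce inverse equivalences of the quotient categories.\qed

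\section{Resolving a context}\label{resolving}

We keep the notation of \S\ref{contexts} and fix a cofinite context $(N,N')$. The goal of this section is the following.

\begin{Prop}\label{twoquotients}
There are a split finite dimensional algebra $B$ of finite global dimension and a regular dg algebra $Q$ in degrees $-1$ and $0$, with $H^0Q$ split, such that
\[
d(E)\,d(B)=d(F)\,d(Q).
\]
\end{Prop}

In this section, maps of left $\Omega$-modules are written on the right of their arguments, and $P^\vee=\Hom_\Omega(P,\Omega)$.

\subsection{The gluing bimodule}
Let $A=\Omega'/I'$. It is a split finite dimensional algebra, with radical $\rr=\m'/I'$. Choose $\ell$ with $\rr^\ell=0$ and put
\[
G=\bigoplus_{i=1}^\ell A/\rr^i,\qquad B=\End_A(G).
\]
By a theorem of Auslander \cite{Aus}, the algebra $B$ has finite global dimension. It is split because the indecomposable summands of $G$ have one-dimensional tops. Let $f\in B$ be the projection onto the last summand, so that $fBf=A$ and $fB=\Hom_A(G,A)$.

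Let $P_0$ be the dual of the right $\Omega$-module $N'$. It is an $\Omega$-$\Omega'$-bimodule, finitely generated projective on the left, with $P_0^\vee=N'$. The pairing gives a bimodule map $N\to P_0$.

\begin{Lem}\label{faithful}
The map $N\to P_0$ is injective, and the right action of $\Omega'$ on $P_0$ identifies $I'$ with $\Hom_\Omega(P_0,N)$. The quotient $V_0=P_0/N$ is a faithful right $A$-module.
\end{Lem}

\begin{proof}
Since $F$ has no sinks, no nonzero element of a projective right $\Omega'$-module is killed by $I'=N'N$. If $n\in N$ satisfies $nN'=0$, then $nI'=0$, so $n=0$. Similarly, if $a\in\Omega'$ kills $P_0$, then $aN'=0$, so $aI'=0$ and $a=0$.

Under the isomorphism $N'\otimes_\Omega N\cong\Hom_\Omega(P_0,N)$, the element $n'\otimes n$ corresponds to $z\mapsto z(n')n$. This is right multiplication by $n'n$, because
\[
z(n'nn'')=z(n')\,nn''\qquad\text{for }n''\in N'.
\]
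The second assertion follows. In particular, $P_0a\subseteq N$ if and only if $a\in I'$.
\end{proof}

We extend $V_0$ to the $\Omega$-$B$-bimodule
\[
V=\Hom_A(G,V_0)=\bigoplus_{i=1}^\ell\{z\in V_0\mid z\,\rr^i=0\}.
\]
It satisfies $Vf=V_0$. By coherence, it is finitely presented as a left $\Omega$-module.

\subsection{The construction}
Choose a surjection $P_1\to V(1-f)$ from a finitely generated projective left $\Omega$-module. Together with $P_0\to V_0$, it gives an exact sequence
\[
0\to K\to P\xrightarrow{\ \pi\ }V\to0,\qquad P=P_0\oplus P_1,\quad K=N\oplus K_1 .
\]
The module $K$ is finitely generated projective. Define
\[
\Gamma_0=\{(\varphi,b)\in\End_\Omega(P)\times B\mid (p\varphi)\pi=(p\pi)b\ \text{ for all }p\in P\}.
\]
As $P$ is projective, the projection $\Gamma_0\to B$ is surjective. Its kernel is $\Hom_\Omega(P,K)=P^\vee\otimes_\Omega K$. Every $\varphi$ occurring in $\Gamma_0$ preserves $K$. We can therefore form the subalgebra
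\[
\Gamma=\begin{pmatrix}\Omega&K\\P^\vee&\Gamma_0\end{pmatrix}\subseteq\End_\Omega(\Omega\oplus P)\times B .
\]
Let $e\in\Gamma$ be the unit of the corner $\Omega$. Let $e'\in\Gamma_0$ be the pair consisting of the projection onto $P_0$ and the idempotent $f$.

The modules $e\Gamma=\Omega\oplus K$ and $\Gamma e=\Omega\oplus P^\vee$ are finitely generated projective over $\Omega$, and there is an exact sequence
\begin{equation}\label{strat}
0\to\Gamma e\otimes_\Omega e\Gamma\to\Gamma\to B\to0 .
\end{equation}
So $e$ is admissible, and $Q_e\to B$ is a quasi-isomorphism.

\begin{Lem}\label{second}
We have $e\Gamma e'=N$, $e'\Gamma e=N'$ and $e'\Gamma e'=\Omega'$, with the given pairings. The idempotent $e'$ is admissible.
\end{Lem}

\begin{proof}
The first two identities hold by construction. The right action on $P_0$ and the projection to $A$ define a homomorphism $\Omega'\to e'\Gamma e'$. By Lemma \ref{faithful}, it maps $I'$ isomorphically onto the kernel of $e'\Gamma e'\to fBf=A$. So it is an isomorphism.

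Multiplying \eqref{strat} by $e'$ gives exact sequences
\begin{equation}\label{sides}
\begin{gathered}
0\to N'\otimes_\Omega e\Gamma\to e'\Gamma\to fB\to0,\\
0\to\Gamma e\otimes_\Omega N\to\Gamma e'\to Bf\to0 .
\end{gathered}
\end{equation}
The terms on the left are finitely generated projective over $\Omega'$, and those on the right are finite dimensional. So $e'\Gamma$ and $\Gamma e'$ are finitely presented over $\Omega'$.

To see that $e'\Gamma=N'\oplus e'\Gamma_0$ is projective, consider the left $\Omega'$-linear map
\[
e'\Gamma_0\to\Hom_\Omega(P_0,P)=N'\otimes_\Omega P,\qquad(\varphi,b)\mapsto\varphi .
\]
If $\varphi=0$, then $b\in\Hom_A(G,A)$ satisfies $V_0\,b(G)=0$, so $b=0$ by Lemma \ref{faithful}. Thus $e'\Gamma_0$ embeds in a projective module over the hereditary algebra $\Omega'$, and is projective.

It remains to check condition (3) of Definition \ref{admissible}. The inclusions in \eqref{sides} give the first of the maps
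\[
\Gamma e\otimes_\Omega I\otimes_\Omega e\Gamma=(\Gamma e\otimes_\Omega N)\otimes_{\Omega'}(N'\otimes_\Omega e\Gamma)
\xrightarrow{\ \alpha\ }\Gamma e'\otimes_{\Omega'}e'\Gamma\xrightarrow{\ \delta\ }\Gamma .
\]
The cokernel of $\alpha$ is finite dimensional, since $Bf\otimes_{\Omega'}e'\Gamma$ and $\Gamma e'\otimes_{\Omega'}fB$ are.

The composite $\delta\alpha$ is induced by $I\subseteq\Omega$ followed by the inclusion in \eqref{strat}. So it is injective with finite dimensional cokernel. Hence $\Ker\delta$ embeds in $\Coker\alpha$, and $\Coker\delta$ is a quotient of $\Coker\delta\alpha$. Both are finite dimensional.
\end{proof}

\begin{proof}[Proof of Proposition \ref{twoquotients}]
For a $\Gamma$-module $U$ we have
\[
(Ue)\,I^{j+1}=(Ue)\,N I'^{\,j}N'\subseteq(Ue')\,I'^{\,j}N',
\]
and symmetrically. By condition (3) of Definition \ref{contextdef}, it follows that $\N_e=\N_{e'}$.

Since $B$ is regular, Proposition \ref{product} for $e$ shows that all objects of this category are perfect over $\Gamma$, and that the Euler form has determinant $d(E)\,d(B)$. The same proposition for $e'$ now shows that $Q=Q_{e'}$ is regular, and that this determinant is $d(F)\,d(Q)$.

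Finally, let $U$ be a simple $H^0Q$-module. It is a simple $\Gamma$-module lying in $\N_e$. If $Ue=0$, it is a simple $B$-module. Otherwise $Ue$ is a simple nilpotent $\Omega$-module, so it is one-dimensional. In both cases $\End(U)=k$.
\end{proof}

\section{From two-term dg algebras to algebras}\label{twoterm}

The dg algebra $Q$ of Proposition \ref{twoquotients} may have cohomology in degree $-1$. We now remove it without changing the determinant.

\begin{Prop}\label{ordinary}
Let $Q$ be a regular dg algebra in degrees $-1$ and $0$, with $H^0Q$ split. There is a split finite dimensional algebra $R$ of finite global dimension with $d(R)=d(Q)$.
\end{Prop}

\subsection{The Hochschild class}
Write $Q=(T\xrightarrow{\delta}\Gamma)$, and put $C=H^0Q$ and $H=H^{-1}Q$. Choose a linear section $\sigma\colon C\to\Gamma$ with $\sigma(1)=1$. Choose a bilinear map $\tau\colon C\times C\to T$, vanishing when either argument is $1$, such that
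\[
\delta\tau(a,b)=\sigma(a)\sigma(b)-\sigma(ab).
\]
Then
\begin{equation}\label{theta}
\theta(a,b,c)=\sigma(a)\tau(b,c)-\tau(ab,c)+\tau(a,bc)-\tau(a,b)\sigma(c)
\end{equation}
is a normalized Hochschild $3$-cocycle of $C$ with values in $H$. It represents the usual class of a crossed bimodule \cite{BM}.

Let $C^*=\Hom_k(C,k)$. With its outer bimodule structure, $C^*\otimes_kC^*$ is an injective cogenerator for $C$-bimodules. We may thus fix an embedding
\[
H\subseteq J=X\otimes_kY,
\]
where $X=(C^*)^n$ is a left $C$-module, $Y=C^*$ is a right $C$-module, and $J$ is an injective bimodule.

\begin{Lem}\label{model}
The dg algebra $Q$ is quasi-isomorphic over $C$ to a finite dimensional dg algebra $Q'=(J\to C')$ in degrees $-1$ and $0$, in which $C'$ acts on $J$ through $H^0Q'=C$.
\end{Lem}

\begin{proof}
Form the pushout of $\Gamma$-bimodules $\tilde T=T\oplus_HJ$. Extend $\delta$ by zero on $J$. The identity $\delta(x)y=x\delta(y)$ continues to hold on $\tilde T$.

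Since $\HH^3(C,J)=0$, we have $\theta=\partial\eta$ for a normalized $2$-cochain $\eta$ with values in $J$. For $\tilde\tau=\tau-\eta$, the expression \eqref{theta} vanishes. This is exactly the condition for
\[
(a,x)(b,y)=\bigl(ab,\ \tilde\tau(a,b)+\sigma(a)y+x\sigma(b)+\delta(x)y\bigr)
\]
to be an associative product on $\tilde\Gamma=C\oplus\tilde T$.

The map $(a,x)\mapsto\sigma(a)+\delta(x)$ is a surjective homomorphism $\tilde\Gamma\to\Gamma$ with kernel $J$, and $\tilde\Gamma$ acts on $\tilde T$ through it. So $T$ and $J$ are ideals of $\tilde\Gamma$ with $TJ=JT=0$.

The sum of the two inclusions therefore defines a dg algebra $(T\oplus J\to\tilde\Gamma)$. It has acyclic dg ideals $(J\to J)$ and $(T\to T)$. The quotient by the first is $Q$. The quotient by the second is $(J\to\tilde\Gamma/T)$, and $C'=\tilde\Gamma/T$ is an extension of $C$ by $J/H$.
\end{proof}

\subsection{Adding a vertex}

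\begin{proof}[Proof of Proposition \ref{ordinary}]
Consider
\[
R=\begin{pmatrix}C'&X\\Y&k\end{pmatrix}.
\]
Here $C'$ acts on $X$ and $Y$ through $C$. The product $X\otimes_kY=J\to C'$ is the differential of $Q'$, and the product $Y\times X\to k$ is zero. This is associative because the image of $J$ in $C'$ kills $X$ and $Y$.

Let $u$ be the unit of the corner $k$. It is admissible, for the graph with one vertex and no edges, and $\N_u=\fdmod R$. We have
\[
(1-u)\,Q_u\,(1-u)=Q'.
\]
Moreover $uQ_u$ is acyclic, so $(1-u)Q_u$ is a compact generator of $D(Q_u)$. Hence $U\mapsto U(1-u)$ is an equivalence $D(Q_u)\simeq D(Q')$. It is the identity on modules over $H^0Q_u=C$.

By Lemma \ref{model}, the dg algebra $Q_u$ is therefore regular, with $d(Q_u)=d(Q)$. Proposition \ref{product} shows that $R$ has finite global dimension and that $d(R)=d(Q)$. A simple $R$-module $U$ is either a $C$-module or satisfies $Uu\cong k$, so $R$ is split.
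\end{proof}

\section{The determinant formula}\label{proofof}

\begin{Thm}\label{main}
Let $k$ be a field, and let $E$ and $F$ be finite graphs such that $L_k(E)$ and $L_k(F)$ are Morita equivalent. Assume that these algebras are purely infinite simple, or that both graphs are branching. Then there is a split finite dimensional $k$-algebra $\Lambda$ of finite global dimension such that
\[
\det(1-A_E)=\det C_\Lambda\cdot\det(1-A_F).
\]
\end{Thm}

\begin{proof}
By Lemma \ref{collapse} we may assume that both graphs are branching. Theorem \ref{contextthm} provides a cofinite context. Propositions \ref{twoquotients} and \ref{ordinary} then give split algebras $B$ and $R$ of finite global dimension with
\[
d(E)\,d(B)=d(F)\,d(R).
\]
By \eqref{cartan}, the algebra $\Lambda=B\times R$ has the required property.
\end{proof}

\begin{Cor}
If $L_2$ and $L_{2-}$ are Morita equivalent over $k$, then there is a split finite dimensional $k$-algebra of finite global dimension with Cartan determinant $-1$.\qed
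\end{Cor}

\begin{Cor}\label{classification}
Suppose that the Cartan determinant conjecture holds for split $k$-algebras. Let $E$ and $F$ be finite graphs whose Leavitt path algebras are purely infinite simple.
\begin{enumerate}
\item $L_k(E)$ and $L_k(F)$ are Morita equivalent if and only if $d(E)=d(F)$ and $K_0(L_k(E))\cong K_0(L_k(F))$.
\item They are isomorphic if and only if, in addition, the isomorphism of groups can be chosen to preserve the class of the unit.
\end{enumerate}
In particular $L_2\not\cong L_{2-}$.
\end{Cor}

\begin{proof}
The ``if'' statements are the main results of \cite{ALPS}, and hold unconditionally. The converses follow from Theorem \ref{main}.
\end{proof}

\begin{Rem}\label{linear}
For purely infinite simple algebras, $k$-linearity of the equivalence is no restriction. These algebras have centre $k$ \cite{AAS}, so a Morita equivalence of rings is semilinear with respect to an automorphism of $k$. Leavitt path algebras are defined over the prime field, so this automorphism lifts to $L_k(E)$ and can be composed away.
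\end{Rem}

\section{Addendum: what remains}

An unconditional answer to the Kirchberg--Phillips question would follow from $\det C_\Lambda=1$ for the particular algebras constructed here. The factor $B$ causes no trouble: it is quasi-hereditary \cite{DR}, and so has Cartan determinant $1$ \cite{BF}. The whole sign is thus carried by $R$.

This asymmetry reflects a choice. We resolved the quotient $\Omega'/I'$, and had no control over the derived quotient at the other corner beyond its regularity. Resolving $\Omega/I$ instead exchanges the two roles. By Proposition \ref{product}, it would suffice to find a single algebra $\Gamma$ as in \S\ref{resolving} for which both derived quotients are quasi-hereditary. We do not know whether one always exists.

\end{document}
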